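\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{{\cal F}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Rmk}[Theo]{Remark}
\def\eps{\varepsilon}

\begin{document}
\title{The time back to the most recent common ancestor \\ under arbitrary selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-.6in}
\begin{abstract}
We study the genealogy of a haploid Wright-Fisher population of size $N$ in which fitness is determined by a heritable type. We prove that the time back to the most recent common ancestor of the entire population is bounded by a fixed power of $N$. The type space, the fitness function, and the mutation mechanism are arbitrary. All three may depend on $N$, and the last two may depend on time. An example shows that the power c}annot be smaller than two, although it is one in the absence of selection. The same method gives a competitive exclusion principle for finite populations, which determines exactly when species that interact through finitely many limiting factors can coexist for longer than a power of $N$.
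\end{abstract}

\section{Introduction}

If the ancestral lines of all members of an asexual population are followed into the past, they form a tree whose root is the most recent common ancestor (MRCA) of the population. The height of this tree measures how long the population can retain variation, and its total length governs the number of neutral mutations that are present. In a neutral Wright-Fisher population of size $N$, the height is of order $N$ generations and the tree is described by Kingman's coalescent \cite{king}. The way in which this tree changes over time was studied by Pfaffelhuber and Wakolbinger \cite{pw} and by Greven, Pfaffelhuber, and Winter \cite{gpw}. Schweinsberg \cite{sch12} obtained limit theorems for the height and the length of the evolving Bolthausen-Sznitman coalescent, motivated in part by the appearance of this coalescent in populations under selection.

What is known about genealogies under selection comes mostly from particular models. For the rapidly adapting populations in \cite{bbs, bdmm, sch17}, coalescence takes far fewer than $N$ generations. Depperschmidt, Greven, and Pfaffelhuber \cite{dgp} constructed the evolving genealogy for general mutation and selection. They noted that haploid selection is widely believed to shorten genealogies but that this had never been proved, and they took a first step for two types and weak selection. Huss and Pfaffelhuber \cite{hp} and Grieshammer \cite{grie} obtained further results for two types.

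The same question arises in Monte Carlo methods, because a particle filter with multinomial resampling is a Wright-Fisher population with time-dependent fitness. Del Moral, Miclo, Patras, and Rubenthaler \cite{dmpr} proved exponential decay on the time scale $N$ for neutral models and conjectured similar behavior for more general ones. Jacob, Murray, and Rubenthaler \cite{jmr} state a bound of order $N \log N$ for the height of the tree, with a constant that depends on the ratio between the largest and smallest fitness. Koskela, Jenkins, Johansen, and Span\`o \cite{kjjs} study the limiting genealogy under rapid mutation. Without such assumptions, the only bound that we are aware of is the trivial one, of order $N^N$. It has not been clear whether much more could be true. Selection that favors rare types can preserve two lineages for a time that is exponential in $N$ (see \cite{rob}), and we will see below that fixed fitnesses, combined with mutation, can imitate this effect.

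In this paper we show that, nevertheless, the time back to the MRCA is at most polynomial in $N$, uniformly over all models in which fitness does not depend on the composition of the population. The model is defined in subsection 1.1, and this result is stated in subsection 1.2. In subsection 1.3, we show that the time can be nearly as large as $N^2$. In subsection 1.4, we extend the upper bound to competing species. Sections \ref{uppersec} and \ref{lowersec} contain the proofs.

\subsection{A population model}

Let $E$ be a measurable space of types. For each integer $t$, let $w_t: E \rightarrow (0, \infty)$ be a measurable fitness function, and let $Q_t$ be a Markov kernel on $E$, which describes mutation. Generation $t$ consists of $N$ individuals with types $Y_{t,1}, \dots, Y_{t,N}$. Let $\F_t$ be the $\sigma$-field generated by the types and parents of all individuals up to generation $t$. Given $\F_t$, the individuals of generation $t+1$ are independent. Each chooses individual $i$ of generation $t$ as its parent with probability
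\begin{equation}\label{parent}
\frac{w_t(Y_{t,i})}{w_t(Y_{t,1}) + \dots + w_t(Y_{t,N})},
\end{equation}
and then receives a type with distribution $Q_t(Y_{t,i}, \cdot)$. We write $K_t(y, dy') = w_t(y) Q_t(y, dy')$. Nothing else is assumed. A type may record a genome, a spatial position, a stage of a life cycle, or the whole history of an ancestral line.

For $s \leq t$, let $D_N(s,t)$ be the number of individuals in generation $s$ that have a descendant in generation $t$. If the population is defined for all $t \in \Z$, as it is in equilibrium, then the time back to the MRCA and the total branch length are
$$A_N(t) = \min\{r \geq 1: D_N(t-r, t) = 1\}, \qquad L_N(t) = \sum_{r=0}^{A_N(t) - 1} D_N(t-r,t).$$

\subsection{Time back to the MRCA}

Our main result is the following bound.

\begin{Theo}\label{MRCAthm}
There is an absolute constant $N_0$ such that for all $N \geq N_0$, all choices of $E$, $(w_t)$, and $(Q_t)$, and all integers $s$ and $r \geq 0$,
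$$P\big(D_N(s, s+r) > 1 \,\big|\, \F_s\big) \leq 2 \exp(-r/N^{42}).$$
In particular, if the population is defined for all $t \in \Z$, then $A_N(t)$ is almost surely finite, $E[A_N(t)] \leq 3N^{42}$, and $E[L_N(t)] \leq 3N^{43}$.
\end{Theo}

\begin{Rmk}
{\em Because the bound is uniform, it also holds when $(w_t, Q_t)$ is a random environment that does not depend on the population. For a particle filter, it shows that the expected number of particles that must be stored to retain all surviving paths up to time $t$ is at most $t + 1 + 3N^{43}$, for every state space model with positive weights and every sequence of observations.}
\end{Rmk}

\subsection{A population with long genealogies}

In view of the neutral case, one might expect that $N^{42}$ could be replaced by a multiple of $N$. This is false, even in equilibrium.

\begin{Theo}\label{lowerthm}
For each sufficiently large $N$, there is a model with finitely many types, in which $w_t$ and $Q_t$ do not depend on $t$, such that the population has a unique stationary distribution and, in equilibrium,
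$$\lim_{N \rightarrow \infty} P \bigg( A_N(0) \geq \frac{N^2}{(\log N)^{17}} \bigg) = 1.$$
Furthermore, the expected time back to the MRCA of two individuals chosen at random is at least $N^2/(\log N)^{17}$.
\end{Theo}

\begin{Rmk}
{\em The proof of Theorem \ref{MRCAthm} gives $E[A_N(t)] \leq N^{41 + o(1)}$. Thus, the best exponent that is valid for all models lies between $2$ and $41$. We have not tried to optimize the upper bound, and we do not know the true value.}
\end{Rmk}

\subsection{Number of surviving species}

In (\ref{parent}), individuals interact only through the denominator, which ecologists would call a limiting factor. We now allow $d$ additional factors, to which different species respond differently. Let ${\cal S}$ be a finite subset of $\R^d$. Suppose each type $y$ has a {\em sensitivity} $e(y) \in {\cal S}$, where $e$ is measurable and is not changed by mutation. A {\em species} consists of all individuals with a given sensitivity. In (\ref{parent}), we replace $w_t(y)$ by
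\begin{equation}\label{factors}
w_t(y) \exp\big(e(y) \cdot X_t\big),
\end{equation}
where $X_t$ is an arbitrary $\F_t$-measurable random vector in $\R^d$. The coordinates of $X_t$ may stand for resources or predators, and may depend in any way on the past and present composition of the population.

\begin{Theo}\label{speciesthm}
Consider the model with fitness given by (\ref{factors}).
\begin{enumerate}
\item There are constants $C$ and $N_0$, depending only on ${\cal S}$, such that the following holds for all $N \geq N_0$, all choices of $E$, $e$, $(w_t)$, $(Q_t)$, and $(X_t)$, and all $s$ and $r \geq 0$. List the sensitivities of the individuals in generation $s$ that have a descendant in generation $s+r$, with repetitions. Conditional on $\F_s$, this list is affinely independent with probability at least $1 - 2\exp(-r/N^C)$. In particular, on this event at most $d+1$ species survive, and each has a single ancestor in generation $s$.

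\item Suppose generation $0$ consists of $J$ species whose sensitivities are affinely independent. For all $(w_t)$ and $(Q_t)$, one can choose $(X_t)$ so that all $J$ species are present in generation $r$ with probability at least $1 - rJe^{-N/J}$.
\end{enumerate}
\end{Theo}

\begin{Rmk}
{\em For infinite populations without internal structure, the principle that the number of species cannot exceed the number of limiting factors goes back to Volterra \cite{volt} and Levin \cite{levin}. See \cite{am, hn} for its limitations and for random environments. Volterra's argument finds a product of powers of the densities on which the factors have no effect, and we use this idea in (\ref{volterra}) below. It does not suffice in a finite population with several types, where chance losses of rare types affect the growth rate of a species. Theorem \ref{lowerthm} shows that these losses can truly stabilize coexistence, and Theorem \ref{speciesthm} shows that they can do so only for a polynomial time.}
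\end{Rmk}

\section{Proof of Theorems \ref{MRCAthm} and \ref{speciesthm}}\label{uppersec}

Theorem \ref{MRCAthm} is the case $d = 0$ of part 1 of Theorem \ref{speciesthm}, with an explicit value of $C$. We therefore work with (\ref{factors}) throughout this section. A reader interested only in Theorem \ref{MRCAthm} may take $J = 2$, $(\alpha_1, \alpha_2) = (1,-1)$, and $\kappa = 1$ below.

\subsection{Reduction to a bound on extinction}\label{redsec}

Let $\alpha_1, \dots, \alpha_J$ be real numbers with $|\alpha_i| \geq 1$ for all $i$ and $\sum_i \alpha_i = 0$. Let $\kappa \geq 1$ be the sum of the positive $\alpha_i$. Note that at most $\kappa$ of the $\alpha_i$ are positive and at most $\kappa$ are negative. Define
$$T = \lceil 3N \log N \rceil, \qquad R = 100 \kappa T, \qquad B = 40 \kappa, \qquad \delta = 4/R, \qquad \rho = 1 - 1/N,$$
and define the following powers of $R$:
$$M = R^{4\kappa + 1}, \quad M' = R^{5\kappa - 2}(RM)^{\kappa}, \quad \Gamma = R^{5\kappa}(RM)^{\kappa - 1}, \quad \Lambda = (R \Gamma M)^{\kappa + 1}(R^3 \Gamma M')^{\kappa}.$$
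If $\kappa = 1$, then $M = \Gamma = R^5$, $M' = R^9$, and $\Lambda = R^{39}$. We assume that $N$ is large enough, depending on $\kappa$, that
\begin{equation}\label{Nlarge}
R \geq 4BN, \qquad 2\kappa + 1 \leq N/2, \qquad \rho^{T-1} \leq R^{-2}.
\end{equation}

\begin{Prop}\label{extprop}
Fix the types in generation $0$. Suppose $S_1, \dots, S_J$ are disjoint nonempty sets of individuals in generation $0$, all members of $S_i$ have sensitivity $e_i$, and $\sum_i \alpha_i e_i = 0$. Then with probability at least $2/(5\Lambda)$, one of these sets has no descendants in generation $T$.
\end{Prop}

The sets $S_i$ need not cover the population. We first deduce the theorems from this result.

\begin{proof}[Proof of Theorems \ref{MRCAthm} and \ref{speciesthm}]
A minimal affinely dependent list of vectors from ${\cal S}$ has at most $d+2$ entries, so there are finitely many such lists. For each of them, fix coefficients with $\sum_i \alpha_i = 0$ and $\sum_i \alpha_i e_i = 0$. By minimality all coefficients are nonzero, and we scale them so that $\min_i |\alpha_i| = 1$. In this proof, $\Lambda$ denotes the largest of the resulting values of $\Lambda$.

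Divide each generation $t \geq s$ into families according to the ancestor in generation $s$. Say that the generation is reduced if the list of sensitivities of the nonempty families is affinely independent. All later generations are then reduced as well. If generation $t$ is not reduced, then Proposition \ref{extprop}, applied conditionally on $\F_t$, shows that the number of families decreases during the next $T$ generations with probability at least $2/(5\Lambda)$. There are fewer than $N$ such decreases. Therefore, starting from any generation, the conditional expectation of the time until the population is reduced is at most $5NT\Lambda/2$. Let $\ell = \lceil 5NT\Lambda \rceil$. Applying Markov's Inequality to successive blocks of $\ell$ generations, we see that generation $s+r$ fails to be reduced with conditional probability at most
$$2^{-\lfloor r/\ell \rfloor} \leq 2 \exp(-r (\log 2)/\ell).$$
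This proves part 1 of Theorem \ref{speciesthm}. When $d = 0$, a generation is reduced if and only if it has one family, and we have $\kappa = 1$ and $\ell = O(N^{41}(\log N)^{40})$. This gives the first claim of Theorem \ref{MRCAthm}. The others follow by summing over $r$ and using $L_N(t) \leq N A_N(t)$.

For part 2 of Theorem \ref{speciesthm}, affine independence means that $(X, c) \mapsto (e_i \cdot X + c)_{i=1}^J$ maps $\R^{d+1}$ onto $\R^J$. As long as all species are present, we can therefore choose $X_t$ so that they all have the same total fitness. The probability that one of them is absent from the next generation is then at most $J(1 - 1/J)^N \leq Je^{-N/J}$.
\end{proof}

From now on, {\em family $i$} means the descendants of $S_i$. We call it positive or negative according to the sign of $\alpha_i$.

\subsection{A heuristic argument}

This subsection explains the plan and is not part of the proof. Take $d = 0$ and two families. In an infinite population, each family would evolve by the linear maps $K_t$, up to a normalization common to both, and neither could influence the growth of the other. In a finite population, the normalization determines how much mass one individual represents. A type whose mass falls below this threshold is usually lost, however large its progeny would have been later. We think of such a type as a lottery ticket. By moving the threshold, the families can decide which tickets pay out.

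We attach two deterministic sequences to each family. The first, $a_t$, is a mass that the family can attain at time $t$ without relying on very unlikely tickets. The second, $b_t$, is a mass that it is unlikely to exceed, even when much less likely tickets are available. We then look at the first time at which something is out of balance. If one family has a much larger $b_t$ than the other, we help that family to attain it. If $b_t$ is much larger than $a_t$ for some family, then this family holds a valuable ticket. We arrange that the threshold is high at the critical moment and that one holder of the ticket survives nevertheless. This individual represents far more mass than its type would have had in an infinite population, and its descendants overwhelm the other family. If nothing is out of balance for $T$ generations, then we simply keep one family alive, and genetic drift removes the other. Each intervention turns out to have only a polynomial cost in probability.

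The interventions are made by size-biasing, as in Lyons, Pemantle, and Peres \cite{lpp} and in conditional particle filters \cite{adh, alv}. The recursion that defines $a_t$ and $b_t$ is the one for maximal flows on trees (see \cite{lyons}), and is in the spirit of the cutoffs in \cite{bd, hall}. The factor $\rho$ is familiar from second moment identities for particle filters \cite{lw}. Those identities give rapid coalescence only after the law of the population has been biased by products of mean fitnesses, and this bias can be arbitrarily large.

\subsection{Reference levels}

We write $\langle m, h \rangle = \int h \: dm$, and we let kernels act on functions from the left and on measures from the right. Let $m_0^i$ be the measure that puts mass $1/N$ at the type of each member of $S_i$. In this subsection, which is deterministic, we fix a family and omit the index $i$.

Let $v_t = 2 - t/T$ and $a_0 = \langle m_0, 1 \rangle/2$, so that $1/(2N) \leq a_0 \leq 1/2$. Suppose $0 \leq t \leq T$ and positive numbers $a_s$ have been defined for $s < t$. For $\zeta, C > 0$, define functions $u_s = u_s^{t, \zeta, C}$ on $E$ by
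\begin{equation}\label{recursion}
u_t = 1/\zeta, \qquad u_s = \min\{K_s u_{s+1}, \: C/a_s\}, \quad 0 \leq s < t,
\end{equation}
and let $F_t(\zeta, C) = \langle m_0, u_0 \rangle$. This quantity is nondecreasing in $C$ and nonincreasing in $\zeta$. By dominated convergence, it is continuous in $\zeta$ and tends to zero as $\zeta \rightarrow \infty$. Also,
\begin{equation}\label{scaling}
F_t(R\zeta, C/R) = F_t(\zeta, C)/R.
\end{equation}

\begin{Lemma}\label{levellem}
We can successively choose positive numbers $a_t \leq b_t$, for $1 \leq t \leq T$, such that
$$F_t(a_t, M) = v_t, \qquad F_t(b_t, M') = \delta.$$
\end{Lemma}

\begin{proof}
We have $F_0(a_0, M) = v_0$. Suppose $F_{t-1}(a_{t-1}, M) = v_{t-1}$. Because $w_{t-1} > 0$, as $\zeta \downarrow 0$ the function $u_{t-1}^{t, \zeta, M}$ increases to the constant $M/a_{t-1}$, which is at least $1/a_{t-1}$. By monotone convergence,
$$\lim_{\zeta \downarrow 0} F_t(\zeta, M) \geq F_{t-1}(a_{t-1}, M) = v_{t-1} > v_t.$$
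The Intermediate Value Theorem gives $a_t$. It also gives $b_t \geq a_t$, because $F_t(a_t, M') \geq v_t \geq 1 > \delta$.
\end{proof}

A {\em guide} for the family, with horizon $r \in \{1, \dots, T\}$, level $\zeta$, and cap $C$, is a sequence $h = (h_0, \dots, h_r)$ of measurable functions such that
\begin{equation}\label{guide}
h_r = 1/\zeta, \qquad 0 \leq h_s \leq \min\{K_s h_{s+1}, \: C/a_s\}, \quad 0 \leq s < r,
\end{equation}
and whose {\em value} $\langle m_0, h_0 \rangle$ is positive. We call $u^{r, a_r, M}$ the {\em lower guide} with horizon $r$. Its value is at least $1$. We call $u^{r, b_r, M'}$ the {\em upper guide} with horizon $r$. Its value is $\delta$. The next lemma produces the lottery ticket.

\begin{Lemma}\label{ticketlem}
Suppose $b_t > Ra_t$. Then there are a time $s_0 \in \{0, \dots, t-1\}$ and a guide $h$ with horizon $t$, level $b_t$, cap $M'$, and value at least $R^{-2}$, such that every nonzero value of $h_{s_0}$ is at least $M/(Ra_{s_0})$.
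\end{Lemma}

\begin{proof}
Let $u = u^{t, b_t, M'}$, $g = u^{t, b_t, M/R}$, and $\theta_s = M/(Ra_s)$. By (\ref{scaling}),
\begin{equation}\label{gsmall}
\langle m_0, g_0 \rangle \leq F_t(Ra_t, M/R) = v_t/R \leq \delta/2.
\end{equation}
For each $s < t$, define a sequence $g^s$ by
$$g^s_r = u_r \quad (r > s), \qquad g^s_s = u_s {\bf 1}_{\{u_s \geq \theta_s\}}, \qquad g^s_r = \min\{K_r g^s_{r+1}, \: M'/a_r\} \quad (r < s).$$
This sequence satisfies (\ref{guide}) with level $b_t$ and cap $M'$. We claim that
\begin{equation}\label{split}
u_r \leq g_r + \sum_{s=r}^{t-1} g_r^s, \qquad 0 \leq r \leq t.
\end{equation}
There is equality for $r = t$. Assume that (\ref{split}) holds for $r+1$. At points where $u_r \geq \theta_r$, we have $u_r = g_r^r$. At all other points, using $\theta_r \leq M'/a_r$,
$$u_r \leq \min\{K_r u_{r+1}, \theta_r\} \leq \min\{K_r g_{r+1}, \theta_r\} + \sum_{s=r+1}^{t-1} \min\{K_r g^s_{r+1}, \theta_r\} \leq g_r + \sum_{s=r+1}^{t-1} g_r^s.$$
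Thus (\ref{split}) follows by induction. Because $\langle m_0, u_0 \rangle = \delta$, we obtain from (\ref{gsmall}) and (\ref{split}) some $s_0$ with $\langle m_0, g_0^{s_0} \rangle \geq \delta/(2T) \geq R^{-2}$. Take $h = g^{s_0}$.
\end{proof}

\subsection{A change of measure}\label{changesec}

Fix $t \in \{1, \dots, T\}$ and a collection of at most $2\kappa + 1$ guides, each belonging to a positive family. Assume that all horizons are at most $t$ and that at least one of them equals $t$. Write $r_h$ for the horizon of $h$. We say that $h$ is {\em active} in generation $s$ if $1 \leq s < r_h$. For $1 \leq s < t$, let $k_s \geq 1$ be the number of guides that are active in generation $s$, and let $k_t = 1$. Let $N_s = N - k_s + 1$, so that $N/2 \leq N_s \leq N$.

We give each member of family $i$ in generation $s$ a mass $\eps_s^i$. Let $\Sigma_s$ be the sum of the fitnesses (\ref{factors}) of all $N$ individuals in generation $s$, and define
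$$\eps_0^i = \frac{1}{N}, \qquad \eps_s^i = \eps_{s-1}^i \frac{\Sigma_{s-1}}{N_s} \exp(-e_i \cdot X_{s-1}), \quad 1 \leq s \leq t.$$
Because $\sum_i \alpha_i = 0$ and $\sum_i \alpha_i e_i = 0$,
\begin{equation}\label{volterra}
\prod_{i=1}^J (\eps_s^i)^{\alpha_i} = 1, \qquad 0 \leq s \leq t.
\end{equation}
Let $m_s^i$ be the measure that puts mass $\eps_s^i$ at the type of each member of family $i$ in generation $s$. For $s \geq 1$, let
$${\hat m}_s^i = m_{s-1}^i K_{s-1}, \qquad W_s^i = \langle {\hat m}_s^i, 1 \rangle.$$
Note that $\eps_s^i$, ${\hat m}_s^i$, and $W_s^i$ are $\F_{s-1}$-measurable. Given $\F_{s-1}$, each individual of generation $s$ belongs to family $i$ and has its type in $dy$ with probability
\begin{equation}\label{childlaw}
\frac{{\hat m}_s^i(dy)}{N_s \eps_s^i}.
\end{equation}
In particular, $\eps_s^i \geq W_s^i/N$.

For a guide $h$ of family $i$ with level $\zeta$ and cap $C$, let $V_h(s) = \langle m_s^i, h_s \rangle$ for $0 \leq s < r_h$. By (\ref{guide}), we have $\langle {\hat m}_s^i, h_s \rangle \geq V_h(s-1)$ for $1 \leq s \leq r_h$, and
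\begin{equation}\label{Vbounds}
V_h(s) \leq \frac{NC \eps_s^i}{a_s^i} \quad (s < r_h), \qquad W_{r_h}^i \geq \zeta V_h(r_h - 1).
\end{equation}

We now define a new law ${\tilde P}$ for generations $1, \dots, t-1$. To form generation $s$, assign distinct individuals, chosen uniformly at random, to the $k_s$ active guides. For the individual assigned to a guide $h$ of family $i$, the usual joint law of the parent and the type $y$ is multiplied by the density
$$\varphi_h = {\bf 1}_{\{\textup{the individual is in family $i$}\}} \: h_s(y) \: \frac{N_s \eps_s^i}{\langle {\hat m}_s^i, h_s \rangle},$$
which has mean one by (\ref{childlaw}). The other $N - k_s$ individuals have the usual law, and all individuals are independent given $\F_{s-1}$ and the assignment. The assignment is not included in $\F_s$. By induction, ${\tilde P}$-almost surely $V_h(s) > 0$ for all $s < r_h$, so the construction is well defined. We denote expectation under ${\tilde P}$ by ${\tilde E}$.

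\begin{Lemma}\label{changelem}
The following statements hold.
\begin{enumerate}
\item For each guide $h$, the process $(1/V_h(s), \: 0 \leq s < r_h)$ is a supermartingale under ${\tilde P}$.

\item For $s < t$, the restriction of ${\tilde P}$ to $\F_s$ has a density $Z_s$ with respect to $P$, and
$$Z_s \leq \prod_h \frac{V_h(s \wedge (r_h - 1))}{V_h(0)}.$$

\item If family $i$ is negative, $1 \leq s < t$, and $f \geq 0$ is bounded and measurable, then
$${\tilde E}\big[\langle m_s^i, f \rangle \,\big|\, \F_{s-1}\big] \leq \rho \langle {\hat m}_s^i, f \rangle.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Throughout, we condition on $\F_{s-1}$ and write $k = k_s$ and $n = N_s = N - k + 1$.

For part 1, let $h$ be an active guide of family $i$. For an individual with the usual law, let $\xi$ equal $h_s$ evaluated at its type if it is in family $i$, and zero otherwise. By (\ref{childlaw}), the mean of $\xi$ is $\mu = \langle {\hat m}_s^i, h_s \rangle/(n \eps_s^i)$. Let $\xi_1, \dots, \xi_n$ be independent copies of $\xi$, and let $\xi^*$ be an independent size-biased copy. Under ${\tilde P}$, the individual assigned to $h$ and the $n-1$ unassigned individuals together contribute to $V_h(s)$ an amount distributed as $\eps_s^i(\xi^* + \xi_1 + \dots + \xi_{n-1})$. The contributions of the others are nonnegative. By symmetry,
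$$E \bigg[ \frac{1}{\xi^* + \xi_1 + \dots + \xi_{n-1}} \bigg] = \frac{1}{\mu} E \bigg[ \frac{\xi_n {\bf 1}_{\{\xi_n > 0\}}}{\xi_1 + \dots + \xi_n} \bigg] \leq \frac{1}{n \mu}.$$
Therefore ${\tilde E}[1/V_h(s) | \F_{s-1}] \leq 1/\langle {\hat m}_s^i, h_s \rangle \leq 1/V_h(s-1)$.

For part 2, the conditional density of generation $s$ is the average of $\prod_h \varphi_h$ over the $N(N-1) \cdots (N-k+1) \geq n^k$ possible assignments. Dropping the requirement that the individuals be distinct, we bound this average by
$$\prod_{h \textup{ active}} \frac{1}{n} \sum_{j=1}^N \varphi_h(\mbox{individual } j) = \prod_{h \textup{ active}} \frac{V_h(s)}{\langle {\hat m}_s^i, h_s \rangle} \leq \prod_{h \textup{ active}} \frac{V_h(s)}{V_h(s-1)},$$
where $i$ denotes the family of $h$. Multiplying over the generations gives the result.

For part 3, only the $n-1$ unassigned individuals can belong to a negative family. By (\ref{childlaw}), the conditional expectation equals $(1 - 1/n) \langle {\hat m}_s^i, f \rangle$, and $1 - 1/n \leq \rho$.
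\end{proof}

The next lemma shows that under ${\tilde P}$, a negative family is unlikely to exceed its upper level unless the mass of an individual first becomes very small.

\begin{Lemma}\label{negativelem}
Suppose family $i$ is negative and $1 \leq r \leq t$. Then
\begin{equation}\label{badevent}
{\tilde P} \big( W_r^i > \rho^{r-1} b_r^i \textup{ and } \eps_s^i \geq a_s^i/M' \textup{ for all } s < r \big) \leq \delta.
\end{equation}
\end{Lemma}

\begin{proof}
Let $u$ be the upper guide of family $i$ with horizon $r$, and let $U_s = \langle m_s^i, u_s \rangle$, so that $U_0 = \delta$. Call generation $s < r$ exceptional if some member of family $i$ in this generation has a type $y$ with $u_s(y) = M'/a_s^i$. If generation $s$ is not exceptional, then (\ref{recursion}) gives $\langle {\hat m}_{s+1}^i, u_{s+1} \rangle = U_s$. Let $\tau$ be the first exceptional generation, with $\tau = r-1$ if there is none. By part 3 of Lemma \ref{changelem}, the process $\rho^{-s} U_s$ stopped at $\tau$ is a supermartingale under ${\tilde P}$.

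Suppose the event in (\ref{badevent}) occurs. If generation $\tau$ is exceptional, then $U_{\tau} \geq \eps_{\tau}^i M'/a_{\tau}^i \geq 1$. Otherwise $\tau = r-1$ and $U_{\tau} = W_r^i/b_r^i > \rho^{\tau}$. In both cases $\rho^{-\tau} U_{\tau} \geq 1$, so the result follows from Markov's Inequality.
\end{proof}

\subsection{Proof of Proposition \ref{extprop}}

We first choose the time $t$ and the guides. For $1 \leq r \leq T$, let $x_r = \prod_i (b_r^i)^{\alpha_i}$. Call $r$ {\em balanced} if
$$R^{-2\kappa} \leq x_r \leq R^{2\kappa} \qquad \mbox{and} \qquad b_r^i \leq R a_r^i \mbox{ for all } i.$$
Let $t$ be the first time that is not balanced, with $t = T$ if there is none. Then
\begin{equation}\label{abalance}
R^{-3\kappa} \leq \prod_{i=1}^J (a_s^i)^{\alpha_i} \leq R^{3\kappa}, \qquad 0 \leq s < t.
\end{equation}
For $s = 0$, this holds because $1/(2N) \leq a_0^i \leq 1/2$.

Changing the signs of all $\alpha_i$ does not affect the proposition or the levels, and it replaces $x_r$ by $1/x_r$. After making this change if necessary, we may assume that we are in one of the following two cases.
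\begin{itemize}
\item[] {\bf Case 1.} We have $x_t \geq R^{2\kappa} \rho^{\kappa(t-1)}$.
\item[] {\bf Case 2.} We have $x_t \geq R^{-2\kappa}$, and $b_t^{i_0} > R a_t^{i_0}$ for some positive family $i_0$.
\end{itemize}
Indeed, if $t$ is balanced, then $t = T$, and we can arrange that $x_t \geq 1$. This is Case 1 by (\ref{Nlarge}). If $x_t \notin [R^{-2\kappa}, R^{2\kappa}]$, then we can again arrange to be in Case 1. If $t$ is not balanced but $x_t \in [R^{-2\kappa}, R^{2\kappa}]$, then we can arrange to be in Case 2.

For each positive family, we use its lower guide and its upper guide with horizon $t$. In Case 2, we make two changes for family $i_0$. Its upper guide is replaced by the guide from Lemma \ref{ticketlem}, which we denote by $h^*$. Also, if $s_0 \geq 1$, we add its lower guide with horizon $s_0$. Altogether there are at most $\kappa + 1$ guides with cap $M$ and value at least $1$, and at most $\kappa$ guides with cap $M'$ and value at least $R^{-2}$. Construct the masses and the law ${\tilde P}$ from these guides as in subsection \ref{changesec}.

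Let $G$ be the event that all of the following hold:
\begin{itemize}
\item[(G1)] For every guide $h$ and all $s < r_h$, we have $V_h(s) \geq V_h(0)/B$.
\item[(G2)] In Case 2, we have $V_{h^*}(t-1) \geq V_{h^*}(s_0)/B$.
\item[(G3)] For every negative family $i$ and $1 \leq r \leq t$, the event in (\ref{badevent}) does not occur.
\end{itemize}
By part 1 of Lemma \ref{changelem}, the maximal inequality for nonnegative supermartingales, and Lemma \ref{negativelem},
\begin{equation}\label{PG}
{\tilde P}(G^c) \leq \frac{2\kappa + 2}{B} + \kappa T \delta \leq \frac{1}{10} + \frac{1}{25} < \frac{1}{5}.
\end{equation}
Define
$$\sigma = \min\{r \in \{1, \dots, t\}: W_r^i \leq \eps_r^i/4 \mbox{ for some negative family } i\},$$
with $\sigma = \infty$ if there is no such $r$. The event $\{\sigma = r\}$ is in $\F_{r-1}$. On this event, (\ref{childlaw}) shows that under $P$, the conditional expected size of some family in generation $r$ is at most $N/(4N_r) \leq 1/2$. Hence,
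\begin{equation}\label{sigmaext}
P(\mbox{some family is extinct by generation } T) \geq \frac{1}{2} P(\sigma \leq t).
\end{equation}

\begin{Lemma}\label{masslem}
On $G$, for $0 \leq s < \sigma \wedge t$, we have $\eps_s^i \geq a_s^i/M'$ for all negative families and $\eps_s^i \leq \Gamma a_s^i$ for all positive families.
\end{Lemma}

\begin{proof}
Let $y_i = \eps_s^i/a_s^i$. For $s = 0$, we have $2/N \leq y_i \leq 2$, and the claim is clear. Suppose $1 \leq s < \sigma \wedge t$ and the claim holds at all earlier times. If family $i$ is negative, then (G3) gives $W_s^i \leq b_s^i$. Because $s < \sigma$ and $s$ is balanced, it follows that
$$y_i < 4W_s^i/a_s^i \leq 4R \leq R^2.$$
If family $i$ is positive, then (G1) and (\ref{Vbounds}), applied to its lower guide with horizon $t$, give
$$y_i \geq 1/(BNM) \geq 1/(RM).$$
By (\ref{volterra}) and (\ref{abalance}), the product $\prod_j y_j^{\alpha_j}$ lies between $R^{-3\kappa}$ and $R^{3\kappa}$. Therefore, for a negative family $i$,
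$$y_i^{|\alpha_i|} \geq R^{-3\kappa} \prod_{j \neq i} y_j^{\alpha_j} \geq R^{-3\kappa} (RM)^{-\kappa} R^{-2(\kappa - 1)} = \frac{1}{M'},$$
and for a positive family $i$,
$$y_i^{\alpha_i} \leq R^{3\kappa} \prod_{j \neq i} y_j^{-\alpha_j} \leq R^{3\kappa} (RM)^{\kappa - 1} R^{2\kappa} = \Gamma.$$
Because $|\alpha_i| \geq 1$, these bounds complete the induction.
\end{proof}

\begin{Lemma}\label{sigmalem}
Almost surely under ${\tilde P}$, on $G$ we have $\sigma \leq t$ and $Z_{\sigma - 1} \leq \Lambda$.
\end{Lemma}

\begin{proof}
Suppose $G$ occurs and $\sigma > t$. By Lemma \ref{masslem} and (G3), every negative family satisfies
\begin{equation}\label{negfinal}
\eps_t^i < 4W_t^i \leq 4 \rho^{t-1} b_t^i.
\end{equation}
For a positive family, other than $i_0$ in Case 2, we apply (G1) and (\ref{Vbounds}) to the upper guide and get
\begin{equation}\label{posfinal}
\eps_t^i \geq \frac{W_t^i}{N} \geq \frac{\delta b_t^i}{BN} = \frac{4 b_t^i}{BNR}.
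\end{equation}
In Case 1, combining (\ref{volterra}), (\ref{negfinal}), and (\ref{posfinal}) gives
\begin{equation}\label{contra}
1 = \prod_{i=1}^J (\eps_t^i)^{\alpha_i} > x_t \big(BNR \rho^{t-1}\big)^{-\kappa} \geq x_t R^{-2\kappa} \rho^{-\kappa(t-1)} \geq 1,
\end{equation}
which is a contradiction.

Now consider family $i_0$ in Case 2, omitting the index. We have $\eps_{s_0} \geq a_{s_0}/(BN)$. This is clear if $s_0 = 0$. If $s_0 \geq 1$, it holds because (G1) and (\ref{Vbounds}), applied to the lower guide with horizon $s_0$, give $W_{s_0} \geq a_{s_0}/B$. Since $V_{h^*}(s_0) > 0$, some member of the family in generation $s_0$ has a type at which $h^*_{s_0}$ is nonzero. By Lemma \ref{ticketlem},
$$V_{h^*}(s_0) \geq \eps_{s_0} \cdot \frac{M}{R a_{s_0}} \geq \frac{M}{BNR}.$$
Using (G2), (\ref{Vbounds}), and (\ref{Nlarge}), we get
$$\eps_t \geq \frac{b_t V_{h^*}(t-1)}{N} \geq \frac{4 b_t}{BNR} \cdot \frac{M}{4BN} \geq \frac{4 b_t}{BNR} \cdot R^{4\kappa}.$$
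This improves (\ref{posfinal}) by a factor of $R^{4\kappa}$. Because $\alpha_{i_0} \geq 1$, the calculation in (\ref{contra}) now gives $1 > x_t R^{4\kappa} R^{-2\kappa} \geq 1$, which is again a contradiction. Thus, $\sigma \leq t$.

Finally, by Lemma \ref{masslem} and (\ref{Vbounds}), a guide with cap $C$ satisfies $V_h(s) \leq N \Gamma C \leq R \Gamma C$ for all $s < \sigma \wedge r_h$. Part 2 of Lemma \ref{changelem} therefore gives $Z_{\sigma - 1} \leq (R \Gamma M)^{\kappa + 1} (R^3 \Gamma M')^{\kappa} = \Lambda$.
\end{proof}

We can now finish the proof. Because $\{\sigma = r, Z_{r-1} \leq \Lambda\} \in \F_{r-1}$, Lemma \ref{sigmalem} and (\ref{PG}) give
$$P(\sigma \leq t) \geq \frac{1}{\Lambda} \sum_{r=1}^t {\tilde P}(\sigma = r, \: Z_{r-1} \leq \Lambda) \geq \frac{{\tilde P}(G)}{\Lambda} \geq \frac{4}{5\Lambda}.$$
Proposition \ref{extprop} follows from this bound and (\ref{sigmaext}). \qed

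\section{Proof of Theorem \ref{lowerthm}}\label{lowersec}

We return to the model of subsection 1.1. The notation of Section \ref{uppersec} is not used here. The example rests on the observation, which goes back to Gillespie \cite{gill}, that the cost of a risky reproductive strategy depends on the number of individuals available to spread the risk.

\subsection{The construction}

Let
$$\lambda = \log N, \qquad c = \lambda^{-2}, \qquad \ell = \lceil N \lambda^{-6} \rceil, \qquad n = \lceil N \lambda^{-10} \rceil, \qquad p = 1 + n\ell.$$
Note that $p \geq N^2 \lambda^{-16}$. The type of an individual consists of a {\em class} in $\{1,2,3,4\}$ and a {\em clock} in $\Z/p\Z$. The clock of a child is one more than that of its parent. To each value of the clock, we attach a $4 \times 4$ matrix. The fitness of an individual is the sum of the entries in the row of its class, and the class of a child is drawn from this row after normalization.

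At clock $0$, every row is $(1/2, 1/2, 0, 0)$. We call this step the reset. The values $1, \dots, p-1$ are divided into $n$ {\em rounds} of $\ell$ consecutive steps. In the first three steps of each round, the matrices are
$$\begin{pmatrix} 1 & 0 & 1/N & 0 \\ 0 & 1 & 0 & 0 \\ 1 & 0 & 0 & 0 \\ 1 & 0 & 0 & 0 \end{pmatrix}, \quad
\begin{pmatrix} 1 & 0 & 0 & \lambda^2/N \\ 0 & 1 & 0 & 0 \\ 0 & 0 & N^2 \lambda^{-7} & 0 \\ 1 & 0 & 0 & 0 \end{pmatrix}, \quad
\begin{pmatrix} 1 & 0 & 0 & 0 \\ 0 & 1 + ce^{-1/2} & 0 & 0 \\ N^{-2} & 0 & 0 & 0 \\ cN\lambda^{-2} & 0 & 0 & 0 \end{pmatrix}.$$
In the remaining steps, the second row is $(0,1,0,0)$ and the other rows are $(1,0,0,0)$.

Thus, class 1 occasionally produces an individual of class 3, whose children briefly crowd out almost everyone else. Class 1 also obtains a small part of its growth through the rare class 4, and this part is lost when the crowding occurs. The more common class 1 is, the more often it suffers this loss.

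From any state, there is a positive probability that all individuals have the same parent, after which all clocks agree forever. After the next reset, the law of the population does not depend on its past. The stationary distribution is therefore unique, and in equilibrium the common clock is uniform on $\Z/p\Z$. Between resets, the ancestral lines of class 2 never meet those of the other classes. It remains to show that classes 1 and 2 are both likely to survive for a whole period.

\subsection{The effect of one round}

At the start of a round, only classes 1 and 2 are present. Let $x$ be the frequency of class 1 at the start, and let $x'$ be its frequency at the end. Let $H$ be the number of individuals of class 3 after the first step, and let $\xi = {\bf 1}_{\{H = 0\}}$. Because $H$ is binomial with parameters $N$ and $x/(N+x)$,
\begin{equation}\label{Pxi}
P(\xi = 1) = e^{-x} + O(1/N).
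\end{equation}
Let $\psi(x) = \log(x/(1-x))$.

\begin{Lemma}\label{roundlem}
Suppose $0.1 \leq x \leq 0.9$ and $N$ is sufficiently large. Outside an event of probability at most $2\lambda^9/N$, classes 1 and 2 are present throughout the round, the frequency of class 1 lies in $[0.09, 0.91]$ from the third step on, and
\begin{equation}\label{increment}
\big| \psi(x') - \psi(x) - c(\xi - e^{-1/2}) \big| \leq c/100.
\end{equation}
\end{Lemma}

\begin{proof}
We use that a binomial random variable with mean $\mu$ differs from $\mu$ by more than $\theta \mu$, where $0 < \theta < 1$, with probability at most $2e^{-\theta^2 \mu/3}$. Call an event negligible if its probability is $o(1/N)$, uniformly in $x$. Because $P(H \geq k) \leq 1/k!$, the event $\{H > \lambda\}$ is negligible, and we assume $H \leq \lambda$.

In the first step, the expected sizes of classes 1 and 2 are of order $N$ and in the ratio $x : 1-x$. In the second step, the conditional expected sizes of these classes are in the ratio of their previous sizes. They are at least a constant multiple of $\lambda^6$, because the total fitness of the parents is at most $2N^2 \lambda^{-6}$. Since $c^2 \lambda^6 = \lambda^2$, outside a negligible event all four sizes are within a relative error $c/1000$ of their conditional means.

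Let $n_j$ be the size of class $j$ after the second step. The probability that a given child produced in the third step has class 1 is the number $x^*$ defined by
$$\frac{x^*}{1 - x^*} = \frac{n_1 + n_3 N^{-2} + n_4 cN\lambda^{-2}}{n_2 (1 + ce^{-1/2})}.$$
Here $n_3 N^{-2} \leq n_1/N$. If $H = 0$, then the conditional mean of $n_4$ is $\lambda^2/N$ times that of $n_1$, so it is of order $\lambda^2$. Outside a negligible event, $n_4$ is then within a relative error $1/1000$ of its mean. If $H \geq 1$, then the total fitness of the parents in the second step is at least $N^2 \lambda^{-7}$. The conditional mean of $n_4$ is then at most $\lambda^9/N$, so $n_4 = 0$ outside an event of probability at most $\lambda^9/N$. In both cases,
$$\big| \psi(x^*) - \psi(x) - c(\xi - e^{-1/2}) \big| \leq \frac{5c}{1000} + O(c^2).$$

During the rest of the round, the frequency of class 1 is a martingale started from $x^*$. Adding the individuals one at a time, we can write it as a sum of at most $N\ell$ martingale differences, each lying in an interval of length $1/N$. By Hoeffding's maximal inequality \cite{hoef}, the probability that it ever differs from $x^*$ by more than $c/10^4$ is at most $2\exp(-2 \cdot 10^{-8} c^2 N/\ell)$. This is negligible, because $c^2 N/\ell$ is of order $\lambda^2$. Since $\psi' \leq 13$ on $[0.09, 0.91]$, the result follows.
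\end{proof}

\subsection{Survival for a whole period}

Start from a reset. Let $x_m$ be the frequency of class 1 after $m$ rounds. For $0 \leq m < n$, let $\xi_m$ be the value of $\xi$ in the next round, and let $q_m$ be the conditional probability that $\xi_m = 1$, given the history at the start of that round. With probability tending to one, the following three statements hold.
\begin{itemize}
\item We have $0.45 \leq x_0 \leq 0.55$.
\item The conclusions of Lemma \ref{roundlem} hold in every round that starts with $0.1 \leq x_m \leq 0.9$.
\item For all $0 \leq m < m' \leq n$,
\begin{equation}\label{azuma}
\bigg| \sum_{j=m}^{m'-1} (\xi_j - q_j) \bigg| < \frac{1}{c} + 0.04(m' - m).
\end{equation}
\end{itemize}
Indeed, the second statement fails with probability at most $2n\lambda^9/N = O(1/\lambda)$. By Hoeffding's inequality, (\ref{azuma}) fails for a given pair with $m' - m = k$ with probability at most
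$$2\exp\big(-2(1/c + 0.04k)^2/k\big) \leq 2\exp(-0.32 \lambda^2),$$
and there are at most $N^2$ pairs.

We claim that these statements imply $0.1 \leq x_m \leq 0.9$ for all $m \leq n$. Otherwise, let $m'$ be the first index at which this fails, and suppose $x_{m'} > 0.9$. Let $m-1$ be the last earlier index with $x_{m-1} \leq 0.6$. Because $\psi$ changes by at most $c$ in each round and $\psi(0.9) - \psi(0.6) > 1.7$, we have $\psi(x_{m'}) - \psi(x_m) \geq 1$. For $m \leq j < m'$, we have $x_j > 0.6$, so (\ref{Pxi}) gives $q_j \leq 0.55$. Thus, by (\ref{increment}),
$$\frac{1}{c} \leq \sum_{j=m}^{m'-1} \big(\xi_j - e^{-1/2} + 0.01\big) \leq \sum_{j=m}^{m'-1} (\xi_j - q_j) - 0.04(m' - m),$$
which contradicts (\ref{azuma}). The case $x_{m'} < 0.1$ is treated in the same way, using that $q_j \geq 0.66$ when $x_j < 0.4$.

Now consider generation $0$ in equilibrium, and let $k \in \{1, \dots, p\}$ be its clock, which is uniformly distributed. The preceding argument shows that, with probability tending to one, classes 1 and 2 are both present. Individuals of these two classes have distinct ancestors $k-1$ generations earlier, so $A_N(0) \geq k$. Since $P(k \geq N^2 \lambda^{-17}) \rightarrow 1$, this proves the first claim of Theorem \ref{lowerthm}.

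Finally, with probability $1/2 - o(1)$, we have $k \geq p/2$, only classes 1 and 2 are present, and both have frequency at least $0.09$. Two individuals chosen at random then have different classes with probability at least $0.16$. The expected time back to their MRCA is therefore at least $(0.04 - o(1))p$, which exceeds $N^2 \lambda^{-17}$ for sufficiently large $N$. \qed

\end{document}
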